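# Ergodicity and stable islands in a magnetic billiard chain with directed chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a magnetic waveguide with semicircular obstacles along one wall, particles either skip along the other wall or are scattered and drift in the opposite direction. Schanz and Prusty calculated the drift velocity under the assumption that the scattered trajectories form a single ergodic component. We show that this assumption depends on the arithmetic of one rotation number. It fails for almost every cyclotron radius above twice the channel width, because infinitely many stable islands move against the drift. It holds for touching obstacles, a weak field and a badly approximable rotation number. The collision map is then Bernoulli outside the skipping region, and the velocity formula is exact for almost every trajectory there. For touching obstacles, the fields giving this two-component phase space form a set of measure zero and Hausdorff dimension one. Even for these fields, moments of order above four grow faster than those of a diffusively spreading Gaussian.

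## 1. Introduction

An extended Hamiltonian system shows *directed chaos* if its chaotic trajectories share a non-zero mean velocity. The effect is known from driven systems [1, 2] and from billiard channels [3, 4]. The velocity follows from a sum rule, which balances the currents carried by the invariant parts of phase space [2]. To obtain the velocity of an individual trajectory in this way, one has to know all these parts.

Schanz and Prusty [5] proposed a model in which there seem to be only two. A charged particle moves in a perpendicular magnetic field between a straight wall and a periodic row of semicircles. Trajectories that skip along the straight wall are integrable. On numerical evidence, all others were treated as one ergodic component, and this gave a closed formula for their velocity. For small touching semicircles, the dispersion around the drift was found numerically to be Gaussian.

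Here we determine when the two-component picture is exact, for cyclotron radii of at least twice the channel width. For every obstacle geometry and almost every field we construct infinitely many stable islands outside the skipping region. For touching obstacles we also prove that the picture is exact on an explicit set of fields of Hausdorff dimension one. The velocity formula is then a theorem about the deterministic dynamics, and the first result shows that the set of such fields cannot have positive measure. Finally, we show that Gaussian growth of the high moments is always transient.

The hyperbolicity criteria for magnetic billiards in [6, 7] require the curvature of the boundary to dominate the field, so they do not cover the straight wall. The closest precedent is the mushroom billiard [8], where continued fractions govern the trapping near the regular region [9–11]. There the arithmetic affects how sticky the border is. In the present model it decides whether islands exist. Islands in the related annular billiard were constructed in [12]. Our tools are the centres of the cyclotron arcs as coordinates, as in [13], invariant cones [14], and the local ergodic theorem of Del Magno and Markarian [15], which extends that of Liverani and Wojtkowski [16].

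Sec. 2 contains the linearized dynamics, the islands and the bound on the dispersion. Sec. 3 treats the ergodic case, and Sec. 4 discusses the results and their limits.

## 2. Periodic chain of semicircular obstacles

The billiard is the strip $0\le y\le b$ without the open discs $D_j$ of radius $R$ centred at $(ja,0)$. The particle has velocity $e(\varphi)=(\cos\varphi,\sin\varphi)$, moves clockwise on arcs of radius $r$, and is reflected specularly. Throughout we assume

$$0<R<b,\qquad a\ge 2R,\qquad r\ge 2b .$$

Measures, ergodicity and periodicity refer to the dynamics with $x$ taken modulo $a$. "The wall" always means the straight upper wall.

### 2.1. Phase space structure

The current arc has centre

$$C=(X,Y)=(x+r\sin\varphi,\;y-r\cos\varphi),$$

and the invariant measure is $dx\,dy\,d\varphi=dX\,dY\,d\varphi$. An arc reaches the wall with direction $\chi\in[0,\pi]$, where $\cos\chi=(b-Y)/r$. The reflection preserves $Y$ and acts as

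$$X\mapsto X-w(Y),\qquad w=2r\sin\chi,\qquad w'(Y)=2\cot\chi. \tag{1}$$

The skipping orbits are those with $Y\ge r+R$. We study their invariant complement $\Omega=\{Y<r+R\}$. For $r-R<Y<r+R$, a circle passes through $D_j$ exactly when

$$|X-ja|<h,\qquad h=\sqrt{(r+R)^2-Y^2}. \tag{2}$$

The limiting skipping orbit $Y=r+R$ has $\chi=\pi-\theta$, with $\cos\theta=1-(b-R)/r$. The number of unit cells it crosses per bounce is

$$\nu=\frac{2r\sin\theta}{a}=\frac2a\sqrt{(b-R)(2r-b+R)} .$$

This is the rotation number on which everything below depends. Note that $d\nu/dr>0$.

The sum rule of [5] gives the average of $\cos\varphi$ over $\Omega$, without any dynamical assumption:

$$v_*=\frac12\,\frac{\theta-\sin\theta\cos\theta}{\dfrac{\pi}{ar}\left(ab-\dfrac\pi2R^2\right)-(\sin\theta-\theta\cos\theta)}>0. \tag{3}$$

The question is whether $v_*$ is also the time average along almost every trajectory in $\Omega$.

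### 2.2. Linearized dynamics

Consider a collision with a disc of centre $O$ at the point $P=O+Re(\beta)$. Write the directions after and before it as $\varphi^\pm=\beta+\pi/2\mp\eta$, with $0\le\eta\le\pi$. The collision is tangential for $\eta=0$ and $\eta=\pi$.

The corresponding centres $C^\pm$ have the same distance $\rho$ from $O$ and polar angles $\beta\mp\alpha$ about it, where

$$\rho\cos\alpha=R+r\cos\eta,\qquad \rho\sin\alpha=r\sin\eta .$$

The triangle $OPC^\pm$ has the angle $\omega=\eta-\alpha$ at $C^\pm$, and

$$\rho^2=r^2+R^2+2rR\cos\eta,\qquad \rho\sin\omega=R\sin\eta,\qquad \sin\omega\le R/r. \tag{4}$$

We describe tangent vectors by $\zeta=-r\,d\eta$ and $\xi=\rho\,d\beta$. A change of $\eta$ rotates $C^\pm$ about $P$, and a change of $\beta$ rotates it about $O$. Therefore

$$dC^\pm=\pm\zeta\,e(\varphi^\pm)+\xi\,e(\varphi^\pm\pm\omega),\qquad d\rho=\zeta\sin\omega. \tag{5}$$

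The invariant area form is $dX\wedge dY=\sin\omega\;\zeta\wedge\xi$.

A *passage* is a piece of trajectory between consecutive obstacle collisions, labelled 1 and 2, with $m\ge0$ reflections at the wall and none at $y=0$. By (1), $dC_2^-=S\,dC_1^+$, where $S$ is the shear $(dX,dY)\mapsto(dX+s\,dY,dY)$. Here $s=-2m\cot\chi$, with $s=0$ if $m=0$. Put

$$f_1=\varphi_1^+,\qquad f_2=-\varphi_2^-,\qquad F_i=f_i+\omega_i,$$

$$G(f,g)=e(-g)\wedge S\,e(f)=\sin(f+g)+s\sin f\sin g .$$

Taking the wedge product of $dC_2^-=S\,dC_1^+$ with $e(-F_2)$ and with $e(-f_2)$ gives

$$\begin{aligned}
-d\rho_2=-\zeta_2\sin\omega_2&=G(f_1,F_2)\,\zeta_1+G(F_1,F_2)\,\xi_1,\\
-\xi_2\sin\omega_2&=G(f_1,f_2)\,\zeta_1+G(F_1,f_2)\,\xi_1 .
\end{aligned}\tag{6}$$

The reflection $x\mapsto-x$, combined with time reversal, maps trajectories to trajectories. It exchanges the two ends of a passage and changes the sign of $\zeta\xi$. We call it the *reversal*.

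### 2.3. Stable islands

**Theorem 1.** *Fix $a,b,R$. For Lebesgue-almost every $r\ge2b$, the set $\Omega$ contains infinitely many disjoint invariant open sets, each surrounding a stable periodic orbit. These islands accumulate on $Y=r+R$, and their velocities tend to $-\sin\theta/\theta<0$. In particular, the flow on $\Omega$ is not ergodic.*

Start a trajectory at the top of $D_0$ with small $\eta>0$. Its centre is $(r\sin\eta,\,R+r\cos\eta)$. It meets the wall with $\chi=\pi-\theta_\eta$, where $\cos\theta_\eta=\cos\eta-(b-R)/r$. Disregard the other obstacles for the moment. After $m$ reflections, the trajectory arrives at the top of $D_{-p}$ with the same $\eta$ if

$$\Psi(\eta):=2r(m\sin\theta_\eta-\sin\eta)=pa. \tag{7}$$

For this periodic orbit we have $f_i=\pi-\eta$, $F_i=\pi-\alpha$ and $s=2m\cot\theta_\eta$. Moreover,

$$\sin\omega=\sin\eta\sin\alpha\,(\cot\alpha-\cot\eta),\qquad \cot\alpha-\cot\eta=\frac{R}{r\sin\eta}.$$

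Since $\Psi'=2r(m\cot\theta_\eta\sin\eta-\cos\eta)$, the trace of the linear map (6) is

$$2\,\frac{\cot\eta+\cot\alpha-s}{\cot\alpha-\cot\eta}=2-\frac{2\Psi'(\eta)}{R}. \tag{8}$$

Thus the orbit is elliptic when $0<\Psi'<2R$.

Set $\eta=z\tan\theta/m$ with $1\le z\le3/2$, and let $B=(r/a)\tan\theta$. We use the expansion $\sin\theta_\eta=\sin\theta+\frac12\eta^2\cot\theta+O(\eta^4)$. Eq. (7) and the derivative $\Psi'$ become

$$m(m\nu-p)=B(2z-z^2)+O(m^{-2}),\qquad \Psi'=2r(z-1)+O(m^{-2}). \tag{9}$$

We aim at $z_0=1+R/(2r)$ and write $\kappa=B(2z_0-z_0^2)$.

*Choice of $m$ and $p$.* Let $L_\nu=\{(n,n\nu-i):n,i\in\mathbb Z\}$. For almost every $\nu$ and every $\ell_0$, the lattices $\mathrm{diag}(1/\ell,\ell)L_\nu$ with $\ell>\ell_0$ are dense among the planar lattices of covolume one. This is Artin's theorem on dense geodesics of the modular surface [17].

For such $\nu$ and any $\epsilon>0$, these lattices have bases arbitrarily close to $(1,\kappa)$, $(\epsilon,\epsilon\kappa-1)$, whose determinant is $-1$. The two basis vectors come from points $(m,m\nu-p)$ and $(q,q\nu-p')$ of $L_\nu$ with $qp-mp'=-1$. Letting $\epsilon\to0$, we obtain a sequence of integers with

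$$m\to\infty,\qquad m(m\nu-p)\to\kappa,\qquad 0<q/m\to0,\qquad qp\equiv-1\pmod m. \tag{10}$$

The function $2z-z^2$ is strictly decreasing at $z_0$. Hence, along this sequence, (7) has solutions with $z\to z_0$. They are elliptic for large $m$, because $\Psi'\to R$.

*Absence of other collisions.* The circles of the orbit stay above $y=0$. By (7), their centres have abscissae

$$X_j=r\sin\eta\,(1-2j/m)-jpa/m,\qquad 0\le j\le m .$$

Also $h=\gamma r\eta\,(1+O(\eta^2))$, with $\gamma=\sqrt{1+R/r}$. By (2), a contact between circle $j$ and the closed disc $\overline{D_i}$ requires

$$|Bz(1-2j/m)-k|\le Bz\gamma+O(m^{-2}),\qquad k=jp+im. \tag{11}$$

Hence $k$ is bounded independently of $m$, and $j\equiv-kq\pmod m$.

The value $k=0$ gives only the intended contacts, $(j,i)=(0,0)$ and $(m,-p)$. For $k>0$ we have $j=m-kq$, and for $k<0$ we have $j=|k|q$. In both cases the left side of (11) tends to $Bz_0+|k|$. Our standing assumptions give $\tan\theta<\sqrt3$ and $z_0<5/4$, so

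$$Bz_0(\gamma-1)\le z_0\,\frac{R\tan\theta}{2a}<\frac{5\sqrt3}{16}<1 .$$

Therefore (11) fails for $k\ne0$ and large $m$. The orbit exists in the billiard and has no tangencies, so its return map is analytic.

*Nonlinear stability.* An elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is surrounded by arbitrarily small invariant curves. No twist condition is needed [18, 19].

To apply this, restrict $r$ to a compact interval. For fixed $m$ and $p$, the elliptic solutions of (7) with $1<z<3/2$ form countably many analytic branches $\eta(r)$. Along them,

$$\frac{d\Psi'}{dr}=\partial_r\Psi'-\frac{\Psi''\,\partial_r\Psi}{\Psi'} .$$

Here $\partial_r\Psi'=O(1)$ and $0<\Psi'<2R$, while

$$\Psi''=2rm\cot\theta+O(1/m),\qquad \partial_r\Psi=ma\,\frac{d\nu}{dr}+O(1/m).$$

For large $m$, the trace (8) therefore has non-zero derivative along every branch. Its rotation number is then Diophantine outside a null set of $r$. We discard these countably many null sets, and also the null set on which Artin's theorem fails.

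For every remaining $r$, each orbit of the sequence (10) with large $m$ has an invariant neighbourhood in which all trajectories follow its collision sequence. Different $m$ give disjoint neighbourhoods. The central orbit has period $2r(m\theta_\eta-\eta)$, so its velocity is

$$-\frac{m\sin\theta_\eta-\sin\eta}{m\theta_\eta-\eta}\longrightarrow-\frac{\sin\theta}{\theta}.$$

Choosing the neighbourhoods small enough completes the proof of Theorem 1.

### 2.4. Dispersion of non-skipping trajectories

Let $M_n(t)$ be the average of $|x(t)-x(0)-v_*t|^n$ over $\Omega$. A diffusively spreading Gaussian would give $M_n\sim t^{n/2}$. In the situation of Theorem 1, a single island already forces $M_n\ge\mathrm{const}\cdot t^n$. Without islands a weaker anomaly remains.

**Theorem 2.** *For all $a,b,R,r$ as above and every $n>0$, we have $\liminf_{t\to\infty}M_n(t)/t^{n-2}>0$. Hence $M_n(t)/t^{n/2}\to\infty$ for $n>4$.*

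We use the counting argument that bounds the survival probability in a mushroom billiard from below [11]. In $\Omega$, an arc from wall to wall lasts at least $2r\theta$. A trajectory that only skips up to time $t$ therefore uses at most $m_t=\lceil t/(2r\theta)\rceil+2$ circles.

For large $t$, put $h_t=a/(4m_t)$ and take

$$0<r+R-Y<\frac{h_t^2}{2(r+R)} .$$

Then $h<h_t$. By (2), the values of $X$ modulo $a$ for which one of the first $m_t$ circles meets an obstacle have total length at most $2hm_t<a/2$. The other values, with $|\varphi-\pi|<\theta$, give a subset of $\Omega$ of measure at least $\mathrm{const}\cdot t^{-2}$.

These trajectories skip to the left during the whole time $t$. So they satisfy $|x(t)-x(0)-v_*t|\ge v_*t$, which proves the theorem.

## 3. A chain with sharply divided phase space

The islands above are associated with unusually good rational approximations of $\nu$. We now exclude such approximations. Let $\|\cdot\|_{\mathbb Z}$ denote the distance to the nearest integer, and put

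$$c=\inf_{q\ge1}\,q\,\|q\nu\|_{\mathbb Z}\le\tfrac12,\qquad \delta=\sqrt{R/r}.$$

**Theorem 3.** *There is an absolute constant $K$ with the following property. If $a=2R\le b$, $r\ge2b$ and*

$$c^3\ge K\delta, \tag{12}$$

*then the collision map restricted to $\Omega$ is Bernoulli, with non-zero Lyapunov exponents, and the flow on $\Omega$ is ergodic. For almost every trajectory in $\Omega$, the ratio $x(t)/t$ converges to the velocity (3).*

We assume these hypotheses for the rest of the section. The constants in $O(\cdot)$ are now absolute, and $K$ is taken large. Note that $a=2\delta^2r$ and $(b-R)/r\ge\delta^2$.

### 3.1. Invariant cones

**Lemma.** *Every trajectory with $Y<r+R$ reaches an obstacle after finitely many wall reflections. For every passage with $Y<r+R$, even if it begins or ends tangentially, the four values of $G$ in (6) are non-zero and have the same sign. Moreover,*

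$$|G(f_1,F_2)|\ge\sin\omega_2,\qquad |G(F_1,F_2)|\ge\sin\omega_2,\qquad |G(F_1,f_2)|\ge\sin\omega_1. \tag{13}$$

Let $x_1,x_2$ be the abscissae of the centres of the two discs, and put $u_1=X_1^+-x_1$ and $u_2=x_2-X_2^-$. Then

$$\rho_i\sin F_i=u_i,\qquad \rho_i\cos F_i=-Y,\qquad u_1+u_2\equiv m\,w(Y)\pmod a .$$

With $h$ as in (2), Eq. (4) gives $h^2-u_i^2=2rR(1-\cos\eta_i)\ge rR\sin^2\eta_i$. Consequently

$$|u_i|\le h,\qquad \sin\omega_i\le\delta h/\rho_i. \tag{14}$$

We distinguish three kinds of passage.

*(i) No wall reflection.* Here $G(f,g)=\sin(f+g)$, and $\psi=f_1+f_2>0$ is the angle of the arc. An arc of angle $\psi\le\pi$ has vertical extent at least $r(1-\cos(\psi/2))$. Since $b\le r/2$, it follows that $\psi\le2\pi/3$.

Thus $\psi+3\max\omega_i<\pi$. The four values $\sin\psi$, $\sin(\psi+\omega_1)$, $\sin(\psi+\omega_2)$ and $\sin(\psi+\omega_1+\omega_2)$ are positive and satisfy (13).

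*(ii) $m\ge1$, $Y>0$ and $h\le2a$.* Now $r+R-Y\le h^2/r$, so $Y>r$ and $Y=r(1+O(\delta^2))$. Between the heights $Y$ and $r+R$ we have $|\cot\chi|\le\cot\theta\le1/\delta$. With $\lambda=h/a$ and $\nu'=w(Y)/a$, Eq. (1) gives

$$|\nu'-\nu|\le4\delta\lambda^2 .$$

Put $N=2/(c\lambda)\ge2$. By Dirichlet's theorem there is a reduced fraction $p/q$ with $q\le N$ and $|q\nu-p|<1/N$. The definition of $c$ then gives $q\ge cN$. Every point of $\mathbb R/\mathbb Z$ therefore lies within $1/(2q)\le\lambda/4$ of one of the points $jp/q$, $1\le j\le q$. For these $j$,

$$|j\nu'-jp/q|\le4\delta\lambda^2N+1/N\le\lambda\,(8\delta/c+1/4)<\lambda/2 .$$

So for any $X$, one of the points $X-jw(Y)$, $1\le j\le q$, is at distance less than $h$ from $a\mathbb Z$. By (2), an obstacle is hit after at most $q$ reflections. Hence $m\le2/(c\lambda)$, and

$$|u_1+u_2|\ge a\,\|m\nu'\|_{\mathbb Z}\ge a\left(\frac cm-4\delta\lambda^2m\right)\ge h\left(\frac{c^2}2-\frac{8\delta}c\right)\ge\frac{c^2h}4. \tag{15}$$

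Modulo $2\pi$ we have $\pi-F_i=\arctan(u_i/Y)$. By (14), both $\pi-F_i$ and $\pi-f_i$ equal $u_i/r+O(\delta h/r)$. Furthermore,

$$|s|\,\frac{h^2}{r^2}\le\frac{2mh^2}{\delta r^2}\le\frac{8\delta h}{cr}.$$

All four values of $G$ are therefore of the form

$$G=-\frac{u_1+u_2}{r}+O\!\left(\frac{\delta h}{cr}\right).$$

By (12) and (15), they have the same sign and modulus at least $c^2h/(8r)$. By (14), this exceeds both $\sin\omega_1$ and $\sin\omega_2$.

*(iii) $m\ge1$, and either $Y\le0$ or $h>2a$.* No trajectory can follow such a circle from its lowest point up to the wall. If $Y<r-R$, the lowest point lies below $y=-R$. If $Y\ge r-R$, the disc with $0<X-ja\le a$ cuts the rising half of the circle. In particular $m=1$. Together with (ii), this also proves the first statement of the Lemma.

Let $Z$ be the point of the first circle on the ray from $C_1^+$ towards the centre of the first disc. It lies in that closed disc, and the direction of motion there is $F_1$. The arc from $Z$ to the wall stays in $y\ge-R$ and enters no other disc. If it contained the lowest point, we would have $u_1\le0$, and the preceding argument would give a contradiction. Hence

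$$\chi<f_1\le F_1<\pi,\qquad u_1>0 .$$

If $Y>0$, then $u_1\ge h-a>h/2$, since otherwise the next disc to the left would cut this arc. So $\sin F_1>h/(2\rho_1)$, while both $\omega_i$ are $O(\delta h/r)$.

If $Y\le0$, then $F_1\le\pi/2$ and $\cos f_1\le\cos\chi-(b-R)/r\le1-\delta^2$. By the reversal the same holds at the other end, so

$$\sin F_i\ge\sin f_i\ge\delta\qquad(Y\le0). \tag{16}$$

This argument also applies to an arc that touches the wall tangentially, where $\chi=0$.

In both cases each of the four angles $f_i,F_i$ lies in $(\chi,\pi)$ and has sine at least $13\max(\sin\omega_1,\sin\omega_2)$. For $f\in\{f_1,F_1\}$ and $g\in\{f_2,F_2\}$ we obtain

$$-G(f,g)=\frac{\sin g\,\sin(f-\chi)+\sin f\,\sin(g-\chi)}{\sin\chi}>0 .$$

It remains to bound this from below. The angle $f$ belongs to a point with $|y|\le R$, so $\delta^2\le\cos\chi-\cos f\le3/4$. With $d=(f-\chi)/2$ we also have

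$$2\sin^2d\le\cos\chi-\cos f\le2\sin d .$$

Thus $\cos d>3/4$ and $\sin(f-\chi)\ge\frac34\delta^2$. The same holds for $g$. If both $\sin f$ and $\sin g$ are at least $\frac23\sin\chi$, then $|G|\ge\delta^2\ge\sin\omega_i$.

Otherwise, say, $\sin f<\frac23\sin\chi$. Then $f>\pi/2$, and

$$\frac{\sin(f-\chi)}{\sin\chi}=-\cos f+\sin f\cot\chi\ge\frac{\sqrt5-2}3>\frac1{13}.$$

So $|G|\ge\frac1{13}\sin g\ge\sin\omega_i$. This proves the Lemma.

At obstacle collisions we now define the cone $\mathcal C=\{\zeta\xi\ge0\}$, its quadratic form $Q=\zeta\xi\sin\omega$, and the norm $\|v\|=|\zeta|+|\xi|$. By (6) and the Lemma, every non-tangential passage maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. For vectors in $\mathcal C$,

$$\|v_2\|\ge|\zeta_2|\ge\|v_1\|,\qquad |\xi_2|\sin\omega_2\ge|\xi_1|\sin\omega_1. \tag{17}$$

The second line of (6) also gives $|\xi_2|\sin\omega_2\ge g_0\|v_1\|$, where $g_0>0$ depends only on the first passage. Iterating (17), we find at the $n$th obstacle collision

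$$Q(v_n)\ge(n-2)\,g_0^2\,\|v_1\|^2. \tag{18}$$

Vectors at wall reflections are controlled as well. Along a passage, $dC$ interpolates linearly between $dC_1^+$ and $dC_2^-$. By (5) and (17), its length is at most $\|v_2\|$. The centres before and after a reflection are $(x\pm r\sin\chi,\,b-r\cos\chi)$. Hence at every wall reflection of the passage

$$|dx|\le\|v_2\|,\qquad r\,|d\chi|\le2\|v_2\|. \tag{19}$$

### 3.2. Singular trajectories

The collision space $\mathcal M$ is the disjoint union of the square $\mathcal M_o=\{(\beta,\eta)\in[0,\pi]^2\}$ and the cylinder $\mathcal M_w=\{(x\bmod a,\chi)\}$, with Euclidean metrics. We keep the skipping orbits in $\mathcal M_w$. The collision map $T$ preserves $dX\wedge dY$, which degenerates only on $\partial\mathcal M$.

Let $\mathcal S^+$ and $\mathcal S^-$ be the closures of the sets of interior points whose next, respectively previous, collision is tangential. Let $\mathcal R_k^\pm$ be the union of $\partial\mathcal M$ and the set on which $T^{\pm k}$ is undefined. The cusp between two obstacles can be reached only tangentially. The one trajectory doing so is a limit of other tangential trajectories, so these sets have no isolated points.

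A free arc can reach only boundedly many obstacles. Therefore $T$ is semialgebraic in $x$ and in the sines and cosines of the angles. It follows that the $\mathcal R_k^\pm$ are compact semialgebraic curves. By the Łojasiewicz inequality [20], the first two derivatives of $T^{\pm1}$ are bounded by negative powers of the distance to $\mathcal R_1^\pm$.

We need three further properties. By the reversal, it suffices to prove each of them in one direction of time.

*(a) In the interior of $\mathcal M_o$, the tangents to $\mathcal R_k^-$ lie in $\mathcal C$.*

A family of trajectories starting tangentially on an obstacle has $\zeta_1=0$, so the Lemma applies to it. A family starting tangentially on the wall has $Y=b-r<0$, and $dC$ is horizontal. It next hits an obstacle, where

$$-d\rho_2=-\zeta_2\sin\omega_2=\sin F_2\,dX,\qquad -\xi_2\sin\omega_2=\sin f_2\,dX. \tag{20}$$

By (16) this vector lies in $\mathcal C$. Invariance of the cone proves (a).

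*(b) The sets $\mathcal R_k^-\cap\mathcal R_l^+$ have finitely many points in the interior of $\mathcal M$.*

Otherwise such a semialgebraic set would contain an arc. This would give a one-parameter family of trajectories with two tangencies. At the later tangency, the family would have $d\rho=0$ on an obstacle or $dY=0$ on the wall.

The first possibility is excluded by (6), the Lemma and (20). The second is excluded by (16), because (5) gives

$$dY=\zeta_1\sin f_1+\xi_1\sin F_1\ne0\qquad\text{for } 0\ne v_1\in\mathcal C. \tag{21}$$

*(c) Each $\mathcal R_k^-$ is a finite union of compact arcs that meet only at endpoints and are analytic and regular up to their endpoints.*

Since the set is semialgebraic, only the behaviour at endpoints needs proof. Call a half-branch *good* if it has a parametrization by $\tau\ge0$ that is analytic at $\tau=0$, with non-zero derivative there. A short half-branch of $\mathcal R_k^-$ is the image of a segment of $\partial\mathcal M$ under a fixed sequence of collisions. Such a segment is good, and we follow it through the sequence.

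Suppose the branch is good at an obstacle collision, with tangent in $\mathcal C$. Then $C_1^+(\tau)$ is analytic, and its derivative is non-zero by (5). If wall reflections follow and $\chi(0)>0$, they are analytic local diffeomorphisms, so the branch remains good.

If $\chi(0)=0$, then $1-\cos\chi$ has a simple zero by (21). We replace $\tau$ by $\tau^2$. Then $\chi$ is analytic with $\chi'(0)\ne0$, and the branch on the wall is good. The derivative of $C_2^-$ at $\tau=0$ is horizontal and non-zero, just as for a branch that starts tangentially on the wall.

At the next obstacle, $\cos\eta_2$ is analytic in $\tau$ by (4). Moreover, $|d\eta_2/d\tau|$ is bounded away from zero. This follows from (17), or from (20) in the horizontal case. Hence $\sin^2\eta_2$ vanishes at $\tau=0$ to order at most two.

For order zero or two, $\eta_2$ is analytic in $\tau$. For order one, it is analytic in $\sqrt\tau$. In each case its derivative at zero is non-zero. Finally, $\beta_2$ is the polar angle of $C_2^-$ minus $\alpha(\eta_2)$, so it is analytic in the same parameter. The branch is again good. This argument includes branches that end in a cusp.

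### 3.3. Ergodicity and chaotic transport velocity

We use Theorem 4.1 of [15], stated here for two dimensions. It concerns area-preserving maps with singularities on a compact surface, with derivative bounds as in Sec. 3.2. For a cone field with quadratic form $Q$, put

$$\sigma(DT^n)=\inf_v\sqrt{\frac{Q(DT^nv)}{Q(v)}},\qquad \sigma^*(DT^n)=\inf_v\frac{\sqrt{Q(DT^nv)}}{\|v\|},$$

with $v$ in the interior of the cone.

A point is *sufficient* if some iterate of $T$ is a local diffeomorphism there, and the image point has a neighbourhood $U$ with the following property. For some $N$, the set $U$ is disjoint from $\mathcal R_N^-$, and there is a continuous invariant cone field on $U\cup T^{-N}U$ with $\sigma(DT^N)>3$ on $T^{-N}U$.

The theorem states that a sufficient point has a neighbourhood lying, up to a null set, in one Bernoulli component. Such a component is one of the cyclically permuted parts of an ergodic component, on which a power of $T$ is Bernoulli. The hypotheses are the following.

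- **L1.** Each $\mathcal R_k^\pm$ is a finite union of compact $C^2$ arcs meeting only at endpoints.
- **L2.** The tangents to $\mathcal R_k^-$ lie in the cone on $T^{-N}U$. Those to $\mathcal R_k^+$ lie in the complementary cone on $U$.
- **L3.** For almost every point of $\mathcal S^-$ with respect to length, and for every $A>0$, there are a neighbourhood $V$ and an $n$ such that $V\cap\mathcal R_n^+=\emptyset$ and $\sigma^*(DT^n)>A$ on $V$. Here one may use any continuous invariant cone field on $V\cup T^nV$ such that the dynamics maps it into the given field, and the given field into it. The analogue holds for $\mathcal S^+$ and $T^{-1}$.
- **L4.** On the tangents to the unstable manifolds of points of $U$, the maps $DT^{-k}$ are uniformly bounded whenever the $k$th preimage is within some fixed distance of $\mathcal S^-$. The analogue holds for stable manifolds, $DT^k$ and $\mathcal S^+$.

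We take the cone field $\mathcal C$ on the interior of $\mathcal M_o$. Every point there whose forward orbit is non-singular returns to $\mathcal M_o$ infinitely often, by the Lemma. It is sufficient by (18). Conditions L1 and L2 are properties (c) and (a).

For L3, property (b) shows that all but countably many points of $\mathcal S^-$ have a non-singular forward orbit. Apart from one point on the limiting skipping orbit, these orbits hit obstacles infinitely often. Near such a point in $\mathcal M_o$ we use $\mathcal C$. Near such a point in $\mathcal M_w$ we use the pullback of $\mathcal C$ from the next obstacle collision. This field is continuous and invariant, and is compatible with $\mathcal C$ as required. Eq. (18) gives $\sigma^*\to\infty$ at the point, and continuity extends each bound to a neighbourhood.

For L4, the tangents to unstable manifolds lie in $\mathcal C$ at all obstacle collisions [15, Sec. 2]. Eqs. (17) and (19) then bound $DT^{-k}$ on these tangents for all $k$, by a constant depending only on the billiard. The stable parts of L3 and L4 follow by the reversal.

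Thus every interior point of $\mathcal M_o$ with a non-singular future has a neighbourhood in one Bernoulli component. By the reversal, so does every interior point with a non-singular past. By (b), only countably many points remain. An open square without a countable set is connected, so $\mathcal M_o$ lies in a single Bernoulli component.

Direct flights between neighbouring obstacles have positive measure. This component therefore intersects its own image and is $T$-invariant. By the Lemma, it contains almost all collisions of trajectories in $\Omega$. Hence $T$ is Bernoulli on these collisions, and the flow on $\Omega$ is ergodic. Strict invariance of the cones gives non-zero Lyapunov exponents [14]. Birkhoff's theorem applied to $\cos\varphi$ gives $x(t)/t\to v_*$, which completes the proof of Theorem 3.

Combining Theorems 1 and 3 determines the size of the set of ergodic fields.

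**Corollary.** *Let $a=2R\le b$. The set of $r\ge2b$ for which the flow on $\Omega$ is ergodic has Lebesgue measure zero and Hausdorff dimension one.*

The first statement follows from Theorem 1. For the second, let $E_\epsilon$ be the set of $\nu$ with $c\ge\epsilon$. It is invariant under integer shifts, and its dimension tends to one as $\epsilon\to0$, by Jarník's theorem [21]. Condition (12) holds whenever $\nu(r)\in E_\epsilon$ and $r\ge K^2R/\epsilon^6$. Since $r\mapsto\nu$ is a diffeomorphism onto a half-line, the claim follows.

Explicit ergodic examples are given by

$$r=\frac{R^2\nu^2+(b-R)^2}{2(b-R)},\qquad \nu=n+\frac{\sqrt5-1}{2},$$

for all sufficiently large integers $n$.

## 4. Summary and discussion

The phase space of the billiard chain is controlled by the rotation number of its limiting skipping orbit. Trajectories just outside the skipping region bounce many times along the straight wall, which focuses them, before an obstacle disperses them again. For a badly approximable rotation number these episodes are too short to cancel the dispersion. With touching obstacles and a weak field, the two-component picture and the velocity formula of [5] are then exact. For almost every rotation number, the two effects balance on infinitely many periodic orbits and create stable islands. In both cases, long skipping episodes prevent Gaussian growth of the moments above the fourth.

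These statements concern the limit of infinite time and arbitrarily fine resolution, and they are compatible with the simulations of [5]. We have not estimated the total volume of the islands. Theorem 1 therefore does not say how far the velocity in the large chaotic sea lies from (3).

Theorem 3 requires touching obstacles. Its constant $K$ has not been optimized, and we do not claim that it covers the parameters simulated in [5]. We have also not proved a central limit theorem in the ergodic case. Theorem 2 leaves room for one, because it rests on a set of trajectories whose measure tends to zero. The cone estimates of Sec. 3.1 are a natural starting point for that problem, but it would also require distortion bounds and control of the long collision sequences in the cusps.
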